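# Local Torelli and the Fujiki relation without Kähler or codimension hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local Torelli theorem for compact complex spaces with arbitrary symplectic singularities. The deformations need not be locally trivial, and the period map takes values in second cohomology modulo a Weyl group. For spaces of Fujiki class $\mathcal C$, in particular for Kähler spaces, the full Kuranishi space is smooth. If the symplectic form is unique up to scale, it is a quadric modulo that group. We also prove the Fujiki relation under the sole assumption $h^2(\mathcal O_X)=1$.

## 1. Introduction

A *symplectic space* is a normal complex space $X$ with a closed nondegenerate holomorphic 2-form $\sigma$ on $X_{\rm reg}$ that extends holomorphically to a resolution. Throughout, $X$ is compact and connected of dimension $2n>0$. We write $\operatorname{Def}(X)$ for the Kuranishi germ of all flat deformations of $X$, and $\operatorname{Def}(X,\sigma)$ for that of the pair.

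### Previous results

Kirschner [K] assumes that $X$ is Kähler, that $\operatorname{codim}\operatorname{Sing}X\ge4$, and that $h^0(X_{\rm reg},\Omega^2)=1$. He proves that the period map embeds $\operatorname{Def}(X)$ as a hypersurface in $\mathbb PH^2(X_{\rm reg},\mathbb C)$, and that $X$ satisfies the Fujiki relation. He identifies the hypersurface with a quadric when $H^2(X_t,\mathbb C)$ is locally constant. The strongest related results I know are the following.

* **Projective varieties.** Here $\operatorname{Def}(X)$ is smooth without a codimension assumption, by Namikawa [N01, N06] together with [BCHM]. Its description as a Weyl group quotient is due to Markman [Mar], Namikawa [N10] and Lehn–Mongardi–Pacienza [LMP].
* **Kähler varieties.** For primitive symplectic varieties, Bakker–Lehn [BL] prove smoothness and local Torelli for the subspace of *locally trivial* deformations. They also prove the Fujiki relation, extending the projective results of Matsushita [Mat] and Schwald [Sch]. For a contraction $X'\to X$ of non-projective varieties, surjectivity of $\operatorname{Def}(X')\to\operatorname{Def}(X)$ is recorded as unknown in [LMP, §2].
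* **Non-Kähler manifolds.** Local Torelli theorems for smooth $X$ are proved in [KaV, ACRT, KuV]. Kurnosov–Verbitsky [KuV] obtain the Fujiki relation assuming a Hodge decomposition on $H^2$, $h^{2,0}=h^{0,2}=1$, and the vanishing of $\partial$-exact holomorphic 3-forms.

### New results

Outside an analytic subset $Z$ of codimension at least 4, the space $X$ has only transversal Du Val singularities. Put $U=X\setminus Z$ and let $\pi:M\to U$ be the minimal resolution. Then
$$H:=H^2(M,\mathbb C)\cong H^2(X_{\rm reg},\mathbb C)\oplus\mathfrak h,\qquad \mathfrak h:=H^0(U,R^2\pi_*\mathbb C).$$
A finite reflection group $W$, the Namikawa–Weyl group, acts on $\mathfrak h$. We let it act trivially on the first summand. We construct a holomorphic period map
$$p=(p_0,\kappa):\operatorname{Def}(X,\sigma)\longrightarrow H/W=H^2(X_{\rm reg},\mathbb C)\times\mathfrak h/W .$$
The map $p_0$ records periods over cycles in $X_{\rm reg}$, and $\kappa$ records periods over the cycles that vanish in codimension two. If $\operatorname{codim}\operatorname{Sing}X\geq4$, then $\mathfrak h=0$.

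For $i=1,2$ consider the condition
$$(*_i)\qquad H^i(X,\mathbb C)\to H^i(X,\mathcal O_X)\ \text{ is surjective.}$$

**Theorem A.** *Assume $(*_2)$. Then $\operatorname{Def}(X,\sigma)$ is smooth, and at the base point*
$$\ker dp\cong\operatorname{coker}\big(H^1(X,\mathbb C)\to H^1(X,\mathcal O_X)\big),\qquad \operatorname{coker}dp\cong H^2(X,\mathcal O_X).$$
*In particular, $p$ is an embedding if and only if $(*_1)$ holds.*

Normalize $\int(\sigma\bar\sigma)^n=1$. Beauville's form [B83] is
$$q(\alpha)=\frac n2\int\alpha^2(\sigma\bar\sigma)^{n-1}+(1-n)\,\ell(\alpha)\bar\ell(\alpha),$$
where $\ell(\alpha)=\int\alpha\sigma^n\bar\sigma^{n-1}$ and $\bar\ell(\alpha)=\int\alpha\sigma^{n-1}\bar\sigma^{n}$.

**Theorem B.** *Assume only that $h^2(X,\mathcal O_X)=1$. Then $(*_2)$ holds, and:*

1. *The form $q$ induces a $W$-invariant quadratic form on $H$. The map $p$ is a submersion onto the smooth germ of $\{q=0\}/W$ at $[\sigma]$. It is an isomorphism if $(*_1)$ holds.*
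2. *For all $\alpha\in H^2(X,\mathbb C)$,*
$$\int_X\alpha^{2n}=\binom{2n}{n}q(\alpha)^n .$$

**Theorem C.** *Let $X$ be of Fujiki class $\mathcal C$. Then $(*_1)$ and $(*_2)$ hold, $\operatorname{Def}(X)$ is smooth of dimension $\dim H-2h^2(\mathcal O_X)$, and $\operatorname{Def}(X,\sigma)\to\operatorname{Def}(X)$ is a submersion. If $h^0(X_{\rm reg},\Omega^2)=1$, the period map is an isomorphism of germs*
$$\operatorname{Def}(X)\xrightarrow{\ \sim\ }(Q/W,[\sigma]),\qquad Q=\{q=0\}\subset\mathbb P(H).$$

**Corollary D.** *Let $f:X'\to X$ be a bimeromorphic morphism of compact symplectic spaces with $\sigma'=f^*\sigma$, where $X$ satisfies $(*_2)$. Then $\operatorname{Def}(X',\sigma')\to\operatorname{Def}(X,\sigma)$ is finite and surjective. For primitive symplectic varieties, projective or not, $\operatorname{Def}(X')\to\operatorname{Def}(X)$ is surjective.*

Theorem C removes Kirschner's codimension hypothesis, Namikawa's projectivity hypothesis, and the restriction to locally trivial deformations in [BL]. Theorems A and B need no Kähler condition of any kind. To my knowledge, Theorem B(2) is new even for manifolds. Section 8 shows that $(*_2)$ cannot be omitted from Theorem A.

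The reduction to $U$ and the comparison with Du Val singularities follow ideas of Namikawa [N01, N10, N11] and Markman [Mar]. We use no terminalization and no minimal model program.

## 2. Preliminaries

### 2.1. Forms and strata

Symplectic singularities are rational and Gorenstein [B00], [BL, Thm. 3.4]. On spaces with rational singularities, holomorphic forms on the regular locus extend to resolutions. They also pull back functorially along arbitrary holomorphic maps between such spaces [KS, §§1, 14].

For a resolution $\mu:\tilde X\to X$ we have $H^1(X,\mathbb C)=H^1(\tilde X,\mathbb C)$ and an exact sequence [BL, Lemma 2.1]
$$0\to H^2(X,\mathbb C)\to H^2(\tilde X,\mathbb C)\to H^0(X,R^2\mu_*\mathbb C).\tag{1}$$

The form $\sigma$ defines a Poisson bracket on $\mathcal O_X$. We write $v_f$ for the Hamiltonian vector field with $\iota_{v_f}\sigma=df$. Local vector fields lift to the functorial resolution of $X$.

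**Lemma 1.** *Let $\tau$ be a closed holomorphic $k$-form on $X_{\rm reg}$, and let $Y\subset X$ be analytic with $\dim Y<k$. Suppose $F=\mu^{-1}(Y)$ is a simple normal crossing divisor. Then $\tau$ vanishes on the components of $F$, and its class on $\tilde X$ comes from $H^k_c(\tilde X\setminus F,\mathbb C)$. Moreover, the class of any closed holomorphic 2-form lies in $H^2(X,\mathbb C)$.*

*Proof.* A dense open subset of each component of $F$ maps to $X$ through a manifold of dimension $<k$. So $\tau$ vanishes there by functoriality (compare [Ch, §3]). Hence $\tau$ is a closed section of $\Omega^\bullet_{\tilde X}(\log F)(-F)$, which resolves the extension by zero of $\mathbb C_{\tilde X\setminus F}$.

For the last assertion take $Y$ to be any point, blowing up $\tilde X$ further if necessary. Pull-back on $H^2$ is injective for modifications of manifolds, so the class vanishes in every stalk of $R^2\mu_*\mathbb C$. Now use (1). ∎

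Let $Z$ be the union of $\operatorname{Sing}\operatorname{Sing}X$ and the components of $\operatorname{Sing}X$ of codimension $>2$. Put $U=X\setminus Z$ and $\Sigma=\operatorname{Sing}U$. The manifold $\Sigma$ has finitely many connected components $\Sigma_i$.

**Lemma 2** ([N01], [Ka], [BL, Thm. 3.4]). *We have $\operatorname{codim}Z\geq4$. At $x\in\Sigma$, the symplectic germ $(U,x)$ is isomorphic to $S\times B$, where $S=(\mathbb C^2/G,0)$ is a Du Val germ and $B=(\mathbb C^{2n-2},0)$, both with their standard forms.*

*Proof.* We recall Kaledin's argument, which is local. Let $Y$ be the smooth part of a component of $\operatorname{Sing}X$ or $\operatorname{Sing}\operatorname{Sing}X$, and let $\sigma_Y$ be the pull-back of $\sigma$. Vector fields are tangent to $Y$, and their lifts to the functorial resolution are tangent to the components of $\mu^{-1}(Y)$.

Restricting $\iota_{v_f}\sigma=df$ to a component dominating $Y$ gives $\iota_{v_f}\sigma_Y=df|_Y$. So $Y$ is a symplectic leaf and has even dimension, whence $\operatorname{codim}Z\geq4$.

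Weinstein's splitting by Hamiltonian flows now gives $(U,x)\cong S\times B$, with $S$ a rational Gorenstein surface germ. The equivariant Darboux theorem on $\mathbb C^2\times B$ normalizes the form. ∎

Since $X$ is Cohen–Macaulay, $\mathcal H^i_Z(\mathcal O_X)=0$ for $i\le3$. The links $S^3/G$ are rational homology spheres. Therefore, for $i\le 2$,
$$H^i(X,\mathcal O)=H^i(U,\mathcal O)=H^i(M,\mathcal O),\qquad H^i(U,\mathbb C)=H^i(X_{\rm reg},\mathbb C).\tag{2}$$
In particular $(*_2)$ passes from $X$ to $U$ and $M$.

**Lemma 3.** *If $\mu$ is projective and is an isomorphism over $X_{\rm reg}$, then $H^i(\tilde X,\mathbb C)\to H^i(X_{\rm reg},\mathbb C)$ is surjective for $i\le2$.*

*Proof.* We use Saito's decomposition theorem for projective morphisms [Sa88]. It requires no Kähler assumption on $X$, since relative hard Lefschetz and decomposition by supports are local on $X$. It makes $IC_X$ a direct summand of $R\mu_*\mathbb C[2n]$. As $\operatorname{codim}Z\ge4$ and $U$ is a rational homology manifold, $IH^i(X)=IH^i(U)=H^i(U,\mathbb C)$ for $i\le2$. Apply (2). ∎

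### 2.2. Deformations and periods

For a symplectic space or germ $N$ and an Artin local $\mathbb C$-algebra $A$, let $\mathrm{PD}_N(A)$ be the set of isomorphism classes of flat deformations of $N$ over $A$ with an $A$-linear Poisson bracket extending the given one. This functor has a hull whenever its tangent space is finite dimensional. We use the standard smoothness criterion for deformation functors:

> **(SC)** If $F$ is unobstructed and $F\to F'$ is surjective on tangent spaces, then $F\to F'$ is smooth and $F'$ is unobstructed.

Let $g$ be the inclusion $U\to X$ or the map $\pi$. Then $g_*\mathcal O=\mathcal O$ and $R^1g_*\mathcal O=0$. By induction on the length of $A$, the direct image of a deformed structure sheaf is flat over $A$ and reduces to $\mathcal O$. Lifting local coordinates exhibits it as a coherent quotient of $\mathcal O_{\mathbb C^m}\otimes A$. Brackets also push forward. Thus $X$ and $U$ have the same infinitesimal deformations, with or without brackets, and we get a blow-down map
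$$\beta:\mathrm{PD}_M\to\mathrm{PD}_U=\mathrm{PD}_X .$$

Near the central fibre, a deformed bracket is nondegenerate on the whole smooth locus. Indeed, its $n$-th power extends to a section of the invertible relative anticanonical sheaf, and this section has no zero on the central fibre. So the bracket is equivalent to a relative symplectic form.

To construct $\operatorname{Def}(X,\sigma)$, start with the Kuranishi family $\mathcal X\to\operatorname{Def}(X)$. For coherent $\mathcal E$, the functor $T\mapsto\operatorname{Hom}(\mathcal E_T,\mathcal O_{\mathcal X_T})$ is represented by a linear space [Fl]. Apply this to relative 2-forms, and to relative 3-forms to impose the Jacobi identity. We obtain a germ $K$ parametrizing Poisson structures on the fibres. Its family is complete and formally versal.

Cutting $K$ by suitable coordinate functions gives a germ $\operatorname{Def}(X,\sigma)$ whose completed local ring is a hull of $\mathrm{PD}_X$. Its family is still complete. Indeed, a formal retraction from $K$, with an isomorphism of Poisson families, is a formal section of a relative Isom space, and Artin approximation provides a convergent one.

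Finally, consider a deformation of a manifold $N$ of finite homotopy type over a germ $T$. Along $N$, the relative de Rham complex resolves the constant sheaf $\mathcal O_{T,0}$. A closed relative form therefore has a *period* in $H^*(N,\mathbb C)\otimes\mathcal O_{T,0}$, compatible with products and base change. Taking $N=X_{\rm reg}$ defines $p_0$.

## 3. Hamiltonian deformations

For a symplectic space $N$, let $\mathfrak g_N=\mathcal O_N/\mathbb C$ be the sheaf of Hamiltonian vector fields. Put
$$D_N(A)=H^1\big(N,\exp(\mathfrak g_N\otimes\mathfrak m_A)\big).$$
If $N$ is smooth, then $D_N=\mathrm{PD}_N$ by Darboux's theorem. The next lemma adapts an idea of Kaledin–Verbitsky [KaV].

**Lemma 4.** *If $N$ satisfies $(*_2)$, then $D_N$ is unobstructed.*

*Proof.* Let $A\to A/I$ be a small extension. After refining the cover, lift a given cocycle over $A/I$ to a cochain $g_{ij}$ in $\exp(\mathcal O_N\otimes\mathfrak m_A)$. The elements $e_{ijk}=\log(g_{ij}g_{jk}g_{ik}^{-1})$ lie in the central subsheaf $\mathfrak m_A+\mathcal O_N\otimes I$, so they form a 2-cocycle.

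This subsheaf is the direct sum of a constant sheaf and $\mathcal O_N\otimes I$. By $(*_2)$, after a further refinement we can change $g_{ij}$ by a cochain in $\mathcal O_N\otimes I$ so that all $e_{ijk}$ are locally constant. The image of $g_{ij}$ in $\exp(\mathfrak g_N\otimes\mathfrak m_A)$ is then a cocycle lifting the given one. ∎

For smooth $N$, the differential of the period is, up to sign, the connecting map
$$\delta:H^1(N,\mathfrak g_N)\to H^2(N,\mathbb C).\tag{3}$$
To check this, write locally $\sigma=d\theta_i$ and $\theta_j-\theta_i=dh_{ij}$, and glue by $\phi_{ij}=1+\varepsilon L_{v_{f_{ij}}}$. Then $\phi_{ij}\theta_j-\theta_i=dh'_{ij}$ with $h'_{ij}=h_{ij}+\varepsilon(f_{ij}+\theta_j(v_{f_{ij}}))$, and
$$\phi_{ij}h'_{jk}-h'_{ik}+h'_{ij}=(h_{jk}-h_{ik}+h_{ij})+\varepsilon(f_{jk}-f_{ik}+f_{ij}).$$
The calculation uses only $\iota_{v_f}\sigma=df$. It therefore also applies on the functorial resolution of a singular $N$.

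## 4. Periods along the codimension-two stratum

Fix $x\in\Sigma$ and a chart $S\times B$. Let $\mathfrak t_x=H^2(\pi^{-1}(x),\mathbb C)$, let $W_x$ be generated by the reflections in the exceptional curves, and let $\chi:\mathfrak t_x\to\mathfrak t_x/W_x$ be the quotient map. We use two classical facts [Sl, Lo, Y].

* The semi-universal deformation of $S$ can be written as a hypersurface $\mathcal S\subset\mathbb C^3\times\mathfrak t_x/W_x$. Its pull-back to $\mathfrak t_x$ has a simultaneous resolution $\tilde{\mathcal S}$.
* The Poincaré residue $\omega$ is a relative symplectic form on $\tilde{\mathcal S}$, and its period on $\tilde{\mathcal S}_h$ is $h$.

For a Poisson deformation $M_A$ of the germ of $M$ along $\pi^{-1}(x)$, let $\lambda_x(M_A)\in\mathfrak t_x\otimes\mathfrak m_A$ be its period. The next lemma is the analytic form of a result in [N11].

**Lemma 5.**

1. *The tangent space of $\mathrm{PD}_{(U,x)}$ maps isomorphically onto $T^1_S\otimes1\subset T^1_S\otimes\mathcal O_{B,0}=T^1_{(U,x)}$.*
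2. *The family $\mathcal S\times B$ prorepresents $\mathrm{PD}_{(U,x)}$.*
3. *The classifying map $\kappa_x$ to $\mathfrak t_x/W_x$ satisfies $\kappa_x\circ\beta=\chi\circ\lambda_x$ and is independent of the chart.*

*Proof.* (1) Closed forms of positive degree on the regular locus of $S\times B$ are exact, by the $G$-invariant Poincaré lemma on $\mathbb C^2\times B$. A first-order Poisson deformation with trivial underlying deformation therefore has form $\sigma+\varepsilon\,d\iota_v\sigma$. The vector field $v$ trivializes it, which proves injectivity.

Now write a first-order Poisson deformation as $\{f+\varepsilon g=0\}\subset\mathbb C^3\times B$. The coordinate fields $\partial_j$ of $B$ are Hamiltonian, so they lift. This says that $\partial_jg=0$ in $T^1_S\otimes\mathcal O_{B,0}$. Hence the class of $g$ is constant. The family $\mathcal S\times B$ realizes all constant classes.

(2) By (1) and (SC), $\mathcal S\times B$ gives a hull. Poisson derivations of $S\times B$ are Hamiltonian, again by the Poincaré lemma. Induction on length gives the same for every infinitesimal Poisson deformation. Infinitesimal automorphisms thus have the form $\exp v_f$ with $f\equiv0 \bmod\mathfrak m_A$, and they lift along small extensions. So the hull prorepresents.

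(3) The tangent space of $\mathrm{PD}_{(M,\pi^{-1}x)}$ is $(R^1\pi_*\mathfrak g_M)_x$, which (3) identifies with $\mathfrak t_x$. By (SC), every $M_A$ is pulled back from $\tilde{\mathcal S}\times B$, necessarily along its period. Blowing down gives the formula. The formula determines $\kappa_x$, because $\chi^*$ is injective. ∎

**Lemma 6.** *For an analytic Poisson deformation $\mathcal N\to T$ of $(U,x)$ over a smooth germ, the formal map $\kappa_x$ converges.*

*Proof.* Choose the following data:

* lifts $z$ of the coordinates of $B$;
* a holomorphic map $c:T\to\mathfrak t_x/W_x$ and an isomorphism of the slice $\{z=0\}$, which is a flat deformation of $S$, with $c^*\mathcal S$;
* a function $u$ on $(\mathbb C^3\times T,0)$ such that the relative symplectic form restricts to $u\omega$ on the slice.

The function $u$ exists because functions extend across the relative singular locus of the slice.

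Let $\Phi(h,t)\in\mathfrak t_x$ be the period of $u(\cdot,t)\omega$ on $\tilde{\mathcal S}_h$. It is holomorphic. For regular $h$ and $w\in W_x$, the fibres over $h$ and $wh$ are the same Milnor fibre. Their markings differ by $w$, as the case $u=1$ shows. Hence $\Phi(wh,t)=w\Phi(h,t)$, and $\Phi$ descends to
$$\bar\Phi:(\mathfrak t_x/W_x)\times T\to\mathfrak t_x/W_x .$$
Put $k(t)=\bar\Phi(c(t),t)$. This map is holomorphic, and its restriction to a subspace of $T$ depends only on the restricted data.

Suppose first that $\mathcal N=s^*(\mathcal S\times B)$ for a submersion $s$. The slice is a graph over $s^*\mathcal S$, on which the form is $\omega$ plus a relatively exact form. For general $t$, both $k(t)$ and $s(t)$ record the same class on the same Milnor fibre, in two markings. By the identity theorem, $k=\gamma\circ s$ for some $\gamma$ in the finite isometry group of the root lattice.

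In general let $A=\mathcal O_{T,0}/\mathfrak m^j$, and embed $\operatorname{Spec}A$ in $T\times\mathfrak t_x/W_x$ by the graph of $\kappa_x$. Then $\mathcal N_A$ is the restriction of the pull-back of $\mathcal S\times B$ along the second projection. Our data over $A$ extend to this larger family: $c$ and the isomorphism by versality of $\mathcal S$, and $z$ and $u$ by lifting functions. The first case gives $k\equiv\gamma_j\kappa_x \bmod\mathfrak m^j$. Some $\gamma$ occurs for infinitely many $j$, so $\kappa_x=\gamma^{-1}k$. ∎

Choose a base point in each $\Sigma_i$, and write $\mathfrak t_i,W_i$ for the objects above. Monodromy acts through a group $\Gamma_i$ of diagram automorphisms. Then
$$\mathfrak h=\bigoplus_i\mathfrak t_i^{\Gamma_i},\qquad\text{and we set}\qquad W=\prod_iW_i^{\Gamma_i},$$
where $W_i^{\Gamma_i}$ is the centralizer of $\Gamma_i$ in $W_i$.

**Lemma 7** (compare [Sl]). *The map $\mathfrak t_i^{\Gamma_i}/W_i^{\Gamma_i}\to(\mathfrak t_i/W_i)^{\Gamma_i}$ is an isomorphism onto an affine space.*

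*Proof.* The group $\Gamma_i$ acts linearly in suitable basic invariants, so the fixed scheme is an affine space. The half sum of positive roots is fixed and regular, and $\chi$ is étale there. So source and target have the same dimension.

If $h$ and $wh$ are regular and fixed, then $\gamma w\gamma^{-1}h=wh$ for all $\gamma\in\Gamma_i$, so $w$ centralizes $\Gamma_i$. The map is therefore finite and birational onto a normal variety. ∎

For a Poisson deformation of $U$, translation in $B$ and Lemma 5(3) show that $\kappa_x$ is locally constant in $x$. It is therefore monodromy invariant. By Lemma 7, we obtain a map $\kappa$ from $\mathrm{PD}_U$ to the formal neighbourhood of $0$ in $\mathfrak h/W$. It satisfies
$$\kappa\circ\beta=\chi\circ\lambda,\tag{4}$$
where $\lambda$ is the period on $M$ followed by $H\to\mathfrak h$. By Lemma 6, $\kappa$ is holomorphic on any smooth analytic base.

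## 5. Proof of Theorem A

We have $\pi_*\mathfrak g_M=\mathfrak g_U$ and $R^1\pi_*\mathfrak g_M=R^2\pi_*\mathbb C$. The Leray sequence and (3) give
$$0\to H^1(U,\mathfrak g_U)\to T\,\mathrm{PD}_M\xrightarrow{d\lambda}\mathfrak h\to0.\tag{5}$$
To see surjectivity, consider the classes of the $\pi$-exceptional prime divisors. They vanish in $H^2(M,\mathcal O)$, so they lie in the image of $\delta$. They restrict to the sums of exceptional curves over monodromy orbits, and these sums span $\mathfrak h$. The same classes and (2) show that restriction is an isomorphism $H\to H^2(X_{\rm reg},\mathbb C)\oplus\mathfrak h$.

By Lemma 5, the kernel of $d\kappa$ consists of the locally trivial first-order Poisson deformations. Thus
$$0\to H^1(U,\mathfrak g_U)\to T\,\mathrm{PD}_U\xrightarrow{d\kappa}T_0(\mathfrak h/W)\tag{6}$$
is exact. The map $d\beta$ is the identity on the left-hand terms of (5) and (6).

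Let $R$ and $\tilde R$ be hulls of $\mathrm{PD}_U$ and $\mathrm{PD}_M$. Let $\tilde P=\widehat{\mathcal O}_{\mathfrak h,0}$ and $P=\tilde P^W$.

**Proposition 8.** *Assume $(*_2)$, and let $R\to\tilde R$ be any homomorphism inducing $\beta$. For suitable $s=(s_1,\dots,s_k)$ it is the inclusion*
$$R=P[[s]]\subset\tilde P[[s]]=\tilde R .$$

*Proof.* Choose $s_j\in\mathfrak m_R$ whose differentials restrict to a basis of $H^1(U,\mathfrak g_U)^*$. By (6), the map $P[[s]]\to R$ is surjective.

The ring $\tilde R$ is regular by Lemma 4. By (5), the map $\tilde P[[s]]\to\tilde R$ is bijective on cotangent spaces, hence an isomorphism.

By (4), the composite $P[[s]]\to R\to\tilde R=\tilde P[[s]]$ is the natural inclusion. So the first arrow is also injective. ∎

Since $P$ is regular by Lemma 7, $\operatorname{Def}(X,\sigma)$ is smooth and $\kappa$ is a holomorphic submersion. By (2) and (3), the restriction of $dp_0$ to $\ker d\kappa$ is $\pm\delta$ in the exact sequence
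$$H^1(U,\mathbb C)\to H^1(U,\mathcal O)\to H^1(U,\mathfrak g_U)\xrightarrow{\delta}H^2(U,\mathbb C)\to H^2(U,\mathcal O)\to0 .$$
So $dp$ has the same kernel and cokernel as $\delta$. Lemma 3 shows that $H^1(X,\mathbb C)\to H^1(U,\mathbb C)$ is surjective. Theorem A now follows from (2). ∎

Proposition 8 also makes $W$ act on $\tilde R$ with invariants $R$. The period $a\in H\otimes\tilde R$ of the versal deformation of $M$ is $W$-equivariant and lifts $p$.

## 6. Proof of Theorem B

### 6.1. Beauville's identity without a Hodge decomposition

Define $q,\ell,\bar\ell$ on $H^2(\tilde X,\mathbb C)$ for a resolution $\tilde X$. The form $q$ is real, and direct substitution gives
$$q(\sigma)=0,\qquad dq_\sigma=\ell,\qquad \ell(\sigma)=0,\qquad\ell(\bar\sigma)=1,\qquad q(\sigma+\bar\sigma)=1 .$$

The functional $\ell$ factors through $H^2(\tilde X,\mathcal O)=H^2(X,\mathcal O)$, which has dimension one. So $\bar\sigma$ generates this space, and $(*_2)$ follows from Lemma 1.

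It also follows that every class in $\ker\ell$ has a closed representative with no $(0,2)$-part. By conjugation, any class can be written as $\alpha=c\sigma+b$, where $c=\bar\ell(\alpha)$ and $b$ has a closed representative with no $(2,0)$-part. Then $b^3\bar\sigma^{n-1}=0$ and $\sigma^{n+1}=0$ by type. Moreover,
$$q(\alpha)=c\,\ell(b)+\frac n2\int b^2(\sigma\bar\sigma)^{n-1}.$$
Binomial expansion gives
$$\int_{\tilde X}\alpha^{n+1}\bar\sigma^{n-1}=(n+1)\,\bar\ell(\alpha)^{n-1}q(\alpha).\tag{7}$$

Now choose a projective resolution with $\mu^{-1}(U)=M$ such that $F=\mu^{-1}(Z)$ is a simple normal crossing divisor. To obtain one, blow up the reduced singular locus repeatedly until $U$ is resolved, and then use centres over $Z$.

The map $H^2(\tilde X,\mathbb C)\to H$ is surjective, by Lemma 3 and because the $\pi$-exceptional divisors extend. Its kernel is spanned by the components of $F$. Since $\dim Z<2n-2$, Lemma 1 shows that $\sigma^{n-1}$ vanishes on these components. Hence $q,\ell,\bar\ell$ descend to $H$.

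**Lemma 9.** *Let $V$ be $H$ or $H^2(X,\mathbb C)$. Let $a$ be a formal map from a smooth germ to $V$, with $a(0)=\sigma$, differential of corank one, and $q(a)=0$. The ideal of polynomials vanishing on $a$ is generated by a polynomial $g$, where either $g=q$, or $g=\ell$ and $q=\ell\bar\ell$.*

*Proof.* The ideal is prime and contains $q$. It has height at most one by the rank assumption. So it is generated by an irreducible factor $g$ of $q$. If $g$ is linear, then $g(\sigma)=0$ and $dq_\sigma=\ell$ show that $g$ is proportional to $\ell$. Since $q$ is real, it is also divisible by $\bar\ell$. Evaluating at $\sigma+\bar\sigma$ gives $q=\ell\bar\ell$. ∎

### 6.2. The period quadric

Let $a\in H\otimes\tilde R$ be the period from §5. Its differential has corank one by (3). Also $a^{n+1}=0$, because there are no nonzero relative forms of degree $2n+2$.

Lift $a$ to $\tilde a\in H^2(\tilde X,\mathbb C)\otimes\tilde R$. By Lemma 1, the class $\bar\sigma^{n-1}$ comes from some $\eta\in H_c^{2n-2}(M,\mathbb C)$. Therefore
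$$\int_{\tilde X}\tilde a^{n+1}\bar\sigma^{n-1}=\int_Ma^{n+1}\eta=0 .$$
Since $\bar\ell(a)$ is a unit, (7) gives $q(a)=0$.

Let $g$ be as in Lemma 9. As $a$ is equivariant, each $w\in W$ multiplies $g$ by a scalar. This scalar is 1, because $w$ fixes $\sigma$ and $\bar\sigma$, while $dg_\sigma(\bar\sigma)=1$. Since $W$ acts by real transformations, $q$ is invariant in both cases of the lemma. So are $\ell=dq_\sigma$ and $\bar\ell$.

Thus $q$ is a function on $H/W$. Its zero set is smooth at $[\sigma]$, since its derivative in the direction $\bar\sigma$ is 1. As $R\subset\tilde R$, the map $p$ takes values in this zero set. Theorem A now gives part (1).

### 6.3. The Fujiki relation

Let $\tilde X$ be the functorial resolution. By Lemma 4, $D_X$ has a regular hull $R_0$. Lift the Hamiltonian gluing maps to $\tilde X$. This gives a formal deformation of $\tilde X$ over $R_0$ with a closed relative 2-form. Its period $a_0$ satisfies $a_0^{n+1}=0$, so $q(a_0)=0$ by (7).

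To every finite order, the deformation and its form are constant locally over $X$. By Lemma 1 and (1), $a_0$ therefore takes values in $H^2(X,\mathbb C)$. Its differential is $\pm\delta:H^1(X,\mathfrak g_X)\to H^2(X,\mathbb C)$, which has corank one. So Lemma 9 applies, with a generator $g$.

Put $I(\alpha)=\int_X\alpha^{2n}$. Since $a_0^{n+1}=0$ on $\tilde X$, all partial derivatives of $I$ of order at most $n-1$ vanish on $a_0$. Hence $g^n$ divides $I$. If $g=\ell$, then $\bar\ell^{\,n}$ also divides $I$, because $I$ is real.

In both cases $q^n$ divides $I$, and the degrees agree. Evaluating at $\sigma+\bar\sigma$ gives $I=\binom{2n}nq^n$. ∎

## 7. Proof of Theorem C

Let $X$ be of class $\mathcal C$. Condition $(*_1)$ follows from Hodge theory on a resolution. The space $H^2(\tilde X,\mathcal O)$ is spanned by conjugates of closed holomorphic 2-forms, so $(*_2)$ follows from Lemma 1.

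First-order deformations of $X$ are those of $U$. They fit into the exact sequence
$$0\to H^1(U,\Theta_U)\to T\operatorname{Def}(X)\to H^0(U,\mathcal T^1),\tag{8}$$
where $\Theta_U$ is the tangent sheaf and $\mathcal T^1=\mathcal Ext^1(\Omega_U^1,\mathcal O_U)$. We compare this with (6).

**Step 1: $T_0(\mathfrak h/W)\to H^0(U,\mathcal T^1)$ is bijective.** This step adapts an argument of [N01].

Let $\mathcal L$ be the local system on $\Sigma$ with stalks $T_0(\mathfrak t_x/W_x)$. It has finite monodromy, and $H^0(\mathcal L)=T_0(\mathfrak h/W)$ by Lemma 7. By Lemma 5, the map $\mathcal L\to\mathcal T^1$ is locally the inclusion $T^1_S\otimes1\subset T^1_S\otimes\mathcal O_B$.

Filter $\mathcal T^1$ by powers of the ideal of $\Sigma$, and give $\mathcal L$ the induced filtration. Then $\operatorname{gr}\mathcal T^1=\operatorname{gr}\mathcal L\otimes\mathcal O_\Sigma$.

The complement of $\Sigma_i$ in the normalization of its compact closure has codimension at least two. So holomorphic functions on $\Sigma_i$ are constant. The same holds on each connected finite étale cover, since a function there satisfies a monic equation over $\mathcal O(\Sigma_i)$. All sections of $\operatorname{gr}\mathcal L\otimes\mathcal O_\Sigma$ are therefore flat. Finite monodromy is semisimple, so
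$$h^0(\mathcal T^1)\le h^0(\operatorname{gr}\mathcal L)=h^0(\mathcal L).$$
The injection $H^0(\mathcal L)\to H^0(\mathcal T^1)$ is thus bijective.

**Step 2: logarithmic cohomology does not see $Z$.** Take a projective resolution $\mu$ that is an isomorphism over $X_{\rm reg}$, with $E=\mu^{-1}(\operatorname{Sing}X)$ a simple normal crossing divisor. Put $V=\mu^{-1}(U)$. We claim
$$H^1(\tilde X,\Omega^1(\log E))\xrightarrow{\ \sim\ }H^1(V,\Omega^1(\log E)).\tag{9}$$

Steenbrink's theorem [St] states that $R^j\mu_*\Omega^k(\log E)(-E)=0$ for $j+k>2n$. In the analytic setting it follows from strictness of projective direct images of mixed Hodge modules [Sa90]. Indeed, $R\mu_*\Omega^k(\log E)(-E)[2n-k]$ is a graded de Rham piece of the extension by zero of $\mathbb Q^H_{X_{\rm reg}}[2n]$, and that extension lies in perverse degrees $\le0$.

Thus $\mathcal K=R\mu_*\Omega^{2n-1}(\log E)(-E)$ lies in degrees $\le1$. Since $\omega_X^\bullet\cong\mathcal O_X[2n]$, duality gives $R\mu_*\Omega^1(\log E)\cong R\mathcal Hom(\mathcal K,\mathcal O_X)$. Hence
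$$R\underline\Gamma_ZR\mu_*\Omega^1(\log E)\cong R\mathcal Hom(\mathcal K,R\underline\Gamma_Z\mathcal O_X).$$
As $R\underline\Gamma_Z\mathcal O_X$ lies in degrees $\ge4$, this complex lies in degrees $\geq3$. This proves (9).

**Step 3: $H^1(U,\mathfrak g_U)\to H^1(U,\Theta_U)$ is surjective.** Since $U$ has quotient singularities, the complex $\Omega^{[\bullet]}_U$ of reflexive forms resolves $\mathbb C$. Thus $H^1(U,\mathfrak g_U)=\mathbb H^2(U,\Omega_U^{[\ge1]})$. Also $\Theta_U\cong\Omega_U^{[1]}=\mu_*\Omega_V^1(\log E)$. We obtain a commutative diagram
$$\begin{array}{ccccc}
H^1(U,\mathfrak g_U)&\to&\mathbb H^2(V,\Omega^{\ge1}(\log E))&\leftarrow&\mathbb H^2(\tilde X,\Omega^{\ge1}(\log E))\\
\downarrow&&\downarrow&&\downarrow\\
H^1(U,\Theta_U)&\to&H^1(V,\Omega^1(\log E))&\leftarrow&H^1(\tilde X,\Omega^1(\log E)).
\end{array}$$

* The upper left arrow is bijective by (2) and the five lemma, since the logarithmic de Rham complex on $V$ computes $H^*(X_{\rm reg},\mathbb C)$.
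* The lower left arrow is injective by the Leray spectral sequence.
* The lower right arrow is bijective by (9).
* The right vertical arrow is surjective, because the logarithmic Hodge–de Rham spectral sequence degenerates on manifolds of class $\mathcal C$ [D, Fu].

It follows that the left vertical arrow is surjective and that both lower arrows are bijective.

**Conclusion.** The map $d\kappa$ is surjective. So Steps 1 and 3, with (6) and (8), show that $T\,\mathrm{PD}_X\to T\operatorname{Def}(X)$ is surjective. By (SC), $\operatorname{Def}(X)$ is smooth and the forgetful map is a submersion.

Extension of forms and Hodge symmetry give
$$h^0(\tilde X,\Omega^2(\log E))=h^0(X_{\rm reg},\Omega^2)=h^2(\mathcal O_X).$$
Hence $h^1(U,\Theta_U)=b_2(X_{\rm reg})-2h^2(\mathcal O_X)$. Adding $\dim\mathfrak h$ gives the dimension formula.

Suppose finally that $h^0(X_{\rm reg},\Omega^2)=1$, so that $h^2(\mathcal O_X)=1$. A section of the forgetful map gives a relative symplectic form $\sigma_t$ over $\operatorname{Def}(X)$. It is unique up to a unit from the base, because over any Artin ring $A$ the relative 2-forms on $X_{\rm reg}$ have length at most that of $A$.

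Consider the family $(X_t,u\sigma_t)$ over $(\mathbb C^*,1)\times\operatorname{Def}(X)$. Its period is $u\cdot p(X_t,\sigma_t)$: this is clear on $M$, and it descends because $R\subset\tilde R$. Its classifying map to $\operatorname{Def}(X,\sigma)$ is an immersion, since the forgetful map detects the $t$-directions and $p$ detects the $u$-direction. By dimension it is an isomorphism.

Theorem B now identifies $(\mathbb C^*,1)\times\operatorname{Def}(X)$ with the germ of $\{q=0\}/W$, compatibly with scaling. Passing to the $W$-invariant slice $\bar\ell=1$ gives $\operatorname{Def}(X)\cong(Q/W,[\sigma])$. ∎

## 8. Contractions and examples

*Proof of Corollary D.* Condition $(*_2)$ passes to $X'$, because both spaces have rational singularities. Deformations of $X'$ blow down to deformations of $X$ [KM, Prop. 11.4], and brackets push forward. This defines the map.

Over a chart $S\times B$, the Hamiltonian flows of the coordinates of $B$ identify $X'$ with $S'\times B$, where $S'\to S$ is a crepant partial resolution. So $M$ is an open subset of the corresponding manifold $M'$ for $X'$.

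The complement $M'\setminus M$ maps to $Z$. It contains no divisor: $\sigma^{n-1}$ would vanish on such a divisor by functoriality, whereas a symplectic form has rank $2n-2$ on a hypersurface. Thus $M'$ and $M$ have the same $H^i(\mathbb C)$ for $i\leq2$. By (2) they also have the same $H^i(\mathcal O)$. The five lemma and Lemma 4 show that restriction identifies their hulls with a single ring $\tilde R$.

We get maps of hulls $R\to R'\to\tilde R$. By Proposition 8, both the composite and the second map are finite and injective. Hence $R\to R'$ is finite and injective, which proves the first assertion.

Primitive symplectic varieties are Kähler and have universal Kuranishi families [BL]. So the forgetful maps commute with blow-down, and Theorem C gives the second assertion. ∎

**Examples outside class $\mathcal C$.** Symmetric powers of primary Kodaira surfaces satisfy $(*_1)$ and $(*_2)$ by the Künneth formula, so Theorem A applies to them. Theorem B applies to quotients of Bogomolov–Guan manifolds [KuV] by finite symplectic groups.

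**Condition $(*_2)$ cannot be omitted.** We use the product of a Nakamura manifold and an elliptic curve. Choose $r>0$ and a lattice $\Lambda\subset\mathbb R^2$ preserved by $\operatorname{diag}(e^r,e^{-r})$. Let $X$ be the quotient of $\mathbb C^4\ni(z,u,w_1,w_2)$ by the translations in $2\pi i\mathbb Z\times\mathbb Z[i]\times(\Lambda+i\Lambda)$ and the map
$$(z,u,w_1,w_2)\mapsto(z+r,\,u,\,e^rw_1,\,e^{-r}w_2).$$
It is a compact manifold with symplectic form $\sigma=dz\wedge du+dw_1\wedge dw_2$. Put
$$\psi=e^{-z}d\bar w_1,\qquad\varphi=d\bar u\otimes\partial_z+\psi\otimes\partial_u .$$
The contraction of $\varphi$ with $\sigma$ is $d$-closed, so $\varphi$ underlies a first-order deformation of $(X,\sigma)$.

On the other hand, $[\varphi,\varphi]=\pm2\,d\bar u\wedge\psi\otimes\partial_u$. This is nonzero in $H^2(X,\Theta_X)$: contracting with $du$ and wedging with the $\bar\partial$-closed form $\sigma^2\wedge d\bar z\wedge e^zd\bar w_2$ gives a nonzero multiple of the volume form. So $\varphi$ is obstructed, and $\operatorname{Def}(X,\sigma)$ is not smooth.
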